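\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cx}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}
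\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\clek}{$\mathrm{CLE}_\kappa$}
\newcommand{\slek}{$\mathrm{SLE}_\kappa$}

\title{Recovering CLE$_\kappa$ from its nesting field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nesting field of a CLE$_\kappa$ is the random distribution obtained by counting the loops around a small ball, subtracting the mean, and shrinking the ball. Miller, Watson, and Wilson asked whether it determines the loops when $\kappa\in(8/3,4]$, and whether it determines their union when $\kappa\in(4,8)$. We prove that the first answer is yes and the second is no.

More generally, when the loops are counted with independent positive weights, the field determines the union of the loops exactly when $\kappa\le4$ or the weight law has no atom. The negative result holds for every weight law with an atom, including random signs. Both directions rely on the description of a partially explored CLE$_\kappa$ as a multichordal CLE$_\kappa$.
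\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensemble \clek{}, $\kappa\in(8/3,8)$, is a conformally invariant random family of non-crossing loops in a simply connected domain \cite{She09,SW12}. It is known or expected to be the limit of the full set of interfaces in many critical planar models. For $\kappa\le4$ its loops are disjoint Jordan curves, whereas for $\kappa>4$ they touch themselves and one another.

A nested \clek{} can be read as a contour map, in which the height changes by a fixed or random amount each time one enters a loop. A typical point lies inside infinitely many loops, so the height is not a function. Miller, Watson, and Wilson \cite{MWW15} showed that after centering it makes sense as a distribution, which they named the \emph{nesting field}. The points of unusually fast or slow nesting are studied in \cite{MWW16}.

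When $\kappa=4$ and the height changes are independent fair signs, the nesting field is a multiple of the Gaussian free field (GFF), and the loops are a function of it. This is a result of Miller and Sheffield which builds on \cite{SS13}; see \cite{ASW19} for a proof. The argument uses the theory of local sets, which is special to the GFF. Among the questions that close \cite{MWW15}, the authors ask whether the nesting field determines the loops for all $\kappa\in(8/3,4]$. They expect this to fail for $\kappa\in(4,8)$, and they ask whether in that range the field still determines the union of all the loops.

The closest later result that we know of is due to Miller, Sheffield, and Werner \cite{MSW20}, who proved that for $\kappa\in(4,8)$ the gasket does not determine the loops. Their idea is to change the connections at a point where two strands touch. Such a change leaves the union of the loops as it was, so it does not decide the second question.

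In this article we answer both questions for the nesting field, and for its weighted versions with positive weights. Our main tool is the idea of Ambrosio, Miller, and Yuan \cite{AMY25} to explore a \clek{} from the outside of a ball. What remains is a multichordal \clek{}, and at most scales its marked points are well separated.

\subsection{Main results}

All of our CLEs are nested. A loop \emph{surrounds} a set $A$ if it is disjoint from $A$ and has non-zero winding number about each point of $A$.

\begin{definition}[Nesting field]
Let $\mu$ be a probability measure on $\R$ with finite second moment. A $\mu$-weighted \clek{} is a \clek{} $\Gamma$ in a simply connected domain $D\subsetneq\Cx$ whose loops carry conditionally independent weights of law $\mu$. For $A\subseteq D$ open, let $S(A)$ be the total weight of the loops that surround $A$, and let
\[ h_\eps(z)=S(B(z,\eps))-\E[S(B(z,\eps))]. \]
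The weighted nesting field is $h=\lim_{\eps\to0}h_\eps$. The nesting field is the case $\mu=\delta_1$.
\end{definition}

By \cite[Theorem~1.1]{MWW15}, the limit exists when tested against any $f\in C_c^\infty(D)$, and $h$ is a distribution which is a conformally invariant function of the weighted loops. We say that $h$ \emph{determines} a feature of $\Gamma$ if any two $\mu$-weighted \clek{}'s on one probability space with a.s.\ equal fields a.s.\ share that feature. For a random variable in a standard Borel space, this means that it is a.s.\ a measurable function of $h$.

Our first result says that the limit $\eps\to0$ loses no information.

\begin{theorem}\label{thm:positive}
Let $\kappa\in(8/3,8)$ and suppose that $\mu((0,\infty))=1$. Then $h$ determines $S(B)$ for every ball $B\Subset D$. Moreover, the following hold.
\begin{enumerate}[(i)]
\item The field determines the gaskets of all generations.
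\item If $\kappa\le4$, the field determines the loops and their weights.
\item If $\kappa>4$ and $\mu$ has no atom, the field determines the trace and the weight of each loop.
\end{enumerate}
\end{theorem}

The gasket is the closure of the union of the outermost loops. It is therefore perhaps surprising that the union itself cannot always be recovered.

\begin{theorem}\label{thm:negative}
Let $\kappa\in(4,8)$ and suppose that $\mu$ has an atom. There is a coupling of two $\mu$-weighted \clek{}'s $\Gamma,\Gamma'$ in which, almost surely, the two fields are equal and some point lies on a loop of $\Gamma'$ but on no loop of $\Gamma$.
\end{theorem}

Theorem~\ref{thm:negative} makes no assumption on the sign of the weights, so it includes fair signs. With $\mu=\delta_1$, the two theorems show that the gaskets of all generations do not determine the union of the loops. They also give the following classification.

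\begin{corollary}
Let $\kappa\in(8/3,8)$ and $\mu((0,\infty))=1$. The weighted nesting field determines the union of the loops if and only if $\kappa\le4$ or $\mu$ has no atom. The nesting field determines the \clek{} if and only if $\kappa\le4$.
\end{corollary}

We do not treat weights of both signs beyond Theorem~\ref{thm:negative}. In particular, the case of fair signs with $\kappa<4$ remains open.

To prove Theorem~\ref{thm:positive}, we consider a renormalized version $M^\theta$ of $e^{-\theta S(B(z,\eps))}\,dz$. For small imaginary $\theta$ it can be obtained by exponentiating a mollification of $h$. Analytic continuation then gives $M^\theta$ for all $\theta>0$, and $S(B)$ is the rate at which $M^\theta(B)$ decays as $\theta\to\infty$. The objects $M^\theta$ are analogues of the complex additive martingales of branching random walk \cite{Big92}, and imaginary exponentials were used to study level sets of the GFF in \cite{SSV22}. For large $\theta$ one may think of $M^\theta$ as an approximation of the gasket measure of \cite{MSc22,MY26}, although we do not use that measure.

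For Theorem~\ref{thm:negative} we change connections at infinitely many scales, using the following basic move. A monochordal \clek{} is a chordal \slek{} together with independent \clek{}'s in its complementary components. To \emph{insert} a loop into a curve that it touches means to run once around the loop on reaching a common point.

\begin{proposition}\label{prop:switch}
Let $\kappa\in(4,8)$. There is a probability measure on pairs $(\omega,\omega')$ whose marginals are absolutely continuous with respect to monochordal \clek{} in $(\D;-i,i)$, and under which $\omega'$ is a.s.\ obtained from $\omega$ by inserting into the chord an outermost loop lying on its right side.
\end{proposition}

The idea of producing such a move by resampling in a shrinking ball comes from \cite{MSW20}. We need it in this particular form, and we derive it from the results of \cite{AMY25}. The proof does not require sharp arm estimates.

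\subsection*{Outline}

Section~\ref{sec:prelim} states the known results that we use. In Section~\ref{sec:scales} we set up explorations at dyadic scales and bound the probability that a large loop comes close to a point. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:recover}, Proposition~\ref{prop:switch} in Section~\ref{sec:switch}, and Theorem~\ref{thm:negative} in Section~\ref{sec:union}.

\subsection*{Notation}

The conformal radius of $O$ seen from $z$ is $\CR(z,O)$. The letter $\xi$ stands for a random variable of law $\mu$. The symbol $\Subset$ denotes compact containment, and $\lesssim$ denotes an inequality that holds up to a constant factor.

\section{Preliminaries}\label{sec:prelim}

We review \clek{} in Section~\ref{subsec:cle} and its partial explorations in Section~\ref{subsec:multi}. In Section~\ref{subsec:field} we describe how the field restricts to a subdomain.

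\subsection{Conformal loop ensembles}\label{subsec:cle}

The loops that surround a given $z\in D$ a.s.\ form an infinite nested sequence. Let $D_0(z)=D$, and let $D_n(z)$ be the component containing $z$ of the complement of the $n$th loop. We call these sets the \emph{domains of generation} $n$. Let $\CF_n$ be generated by the first $n$ generations of loops and their weights. Given $\CF_n$, the domains of generation $n$ contain independent weighted \clek{}'s. The \emph{gasket} is the complement of the domains of generation $1$. The gaskets of later generations are those of the \clek{}'s in the domains of generation $n\ge1$.

The variables $\log(\CR(z,D_{n-1}(z))/\CR(z,D_n(z)))$ are i.i.d. If $T$ is one of them, then by \cite{SSW09}
\begin{equation}\label{eq:ssw}
\Lambda(s):=\E[e^{sT}]=\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2+8s/\kappa}\big)}
\end{equation}
for $\re s<\lambda_0:=(8-\kappa)(3\kappa-8)/(32\kappa)$, and $\Lambda(s)\to\infty$ as $s\uparrow\lambda_0$. We have $\lambda_0<1/4$ and
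\begin{equation}\label{eq:gap}
2\lambda_0=\frac{3\kappa-8}{2\kappa}\Big(1-\frac\kappa8\Big)<1-\frac\kappa8 .
\end{equation}

We use the following standard almost sure properties of a \clek{} in $\D$; see \cite{She09,SW12,MS17,MW17,GMQ21}.
\begin{itemize}
\item Only finitely many loops have diameter larger than any given $\eps>0$.
\item Taken together, the loops visit no point more than twice. Two distinct loops meet in a totally disconnected set.
\item The trace of a loop is the boundary of the set of points that it surrounds. No loop follows a line segment, or touches a given circle without crossing it.
\item Every open set that meets the gasket contains an outermost loop.
\item For $\kappa>4$, the set of double points of the loops has positive Hausdorff dimension.
\end{itemize}

Two configurations in $\D$ are within distance $\eps$ if there is a partial matching of their loops such that matched loops are $\eps$-close as unparameterized curves, their weights (if any) are $\eps$-close, and unmatched loops have diameter at most $\eps$. This defines a separable metric, and we take limits in its completion. Other domains are first mapped to $\D$.

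We also need the domain Markov property; see \cite{SW12} for $\kappa\le4$ and \cite[Lemma~3.2]{GMQ21} for $\kappa>4$.

\begin{lemma}\label{lem:markov}
Let $K\subseteq\ol\D$ be a closed connected set that meets $\partial\D$. Condition on the loops that meet $K$, and remove from $\D$ the closure of their union with $K$. Then the other loops form independent \clek{}'s in the remaining components.
\end{lemma}

\subsection{Partial explorations and multichordal CLE}\label{subsec:multi}

Let $U\Subset V\subseteq D$ be simply connected. The \emph{$(U,V)$-exploration} of $\Gamma$ reveals the maximal segments of loops that meet $D\setminus V$ and avoid $U$. Let $\Omega$ be the component containing $U$ of the complement of what is revealed, so that $U\subseteq\Omega\subseteq V$.

The ends of the incomplete segments form a finite set $\ul x$ of marked points of $\Omega$, which lie on $\partial U$. The revealed segments pair them according to the \emph{exterior link pattern} $\beta$. The missing pieces of these loops are the \emph{chords}, and they pair the marked points according to the \emph{interior link pattern}. Everything that is not revealed lies in $V$. If $V'\subseteq U$, then the $(U',V')$-exploration determines the $(U,V)$-exploration.

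The following facts are taken from \cite{AMY25}.

\begin{enumerate}[(P1)]
\item Given the exploration, the chords and the loops in $\Omega$ form a \emph{multichordal \clek{}} in $(\Omega;\ul x;\beta)$, whose law is conformally invariant. The same holds if one starts from a multichordal \clek{} (Theorems~1.6 and~1.12 there).

\item Every planar interior link pattern has positive probability, which is continuous in $\ul x$. Given the pattern, the chords form a global multiple \slek{}, whose law does not depend on $\beta$. In particular, each chord is an \slek{} given the others. Given all the chords, the loops form independent \clek{}'s in the complementary components (Theorem~1.6).

\item For each $b>0$ there is $\delta>0$ with the following property. Let $B(z,r)\subseteq D$. Call $j$ \emph{good} if the marked points of the $(B(z,2^{-j}r),B(z,\frac32 2^{-j}r))$-exploration are at mutual distance at least $\delta2^{-j}r$. Then the probability that none of $j=1,\dots,k$ is good is $O(2^{-bk})$, uniformly in $z$ and $r$ (Lemma~4.4).

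\item For each small $\delta'>0$ there is $\delta_1>0$ with the following property. Let $\ul x$ be marked points on $\partial\D$ at mutual distance at least $\delta'$, and let $|u_i-x_i|<\delta_1$ for all $i$. In a multichordal \clek{} in $(\D;\ul x;\beta)$ one can explore initial pieces of the chords, within distance $\delta'$ of $\partial\D$, so that with probability at least $1/2$ a conformal map fixing $0$ takes the remaining marked domain to $(\D;\ul u;\beta)$. Given this exploration, the unexplored part is again a multichordal \clek{} (Proposition~3.15 and Lemma~3.7; the normalization at $0$ is the one used in the proof of Lemma~3.8).
\end{enumerate}

By Lemma~\ref{lem:markov}, we may also condition in (P1) on all loops outside $\Omega$. For a chord $\eta$, let $\Omega_\eta$ be the component of $\Omega$ minus the other chords in which $\eta$ runs. The \emph{piece} of $\eta$ consists of $\eta$ and the loops in $\Omega_\eta$. By (P1) and (P2), given the rest of the configuration, this piece is a monochordal \clek{} in $\Omega_\eta$.

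\subsection{The nesting field}\label{subsec:field}

Let $m=\E[\xi]/\E[T]$ and
\[ H=h+m\log\CR(\cdot,D). \]
We write $H^O$ for the same object built from a weighted \clek{} in $O$. If $g\colon\D\to O$ is conformal and the loops in $O$ are the images of those in $\D$, then
\begin{equation}\label{eq:cov}
H^O\circ g=H^\D+m\log|g'| .
\end{equation}
The Koebe $1/4$ theorem and the renewal theorem give, uniformly in $D$, $z$, and $\eps$,
\begin{equation}\label{eq:mean}
\E[S(B(z,\eps))]=m\log^+(\CR(z,D)/\eps)+O(1).
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $O$ be a domain of some generation, or one of the components in Lemma~\ref{lem:markov}. Then a.s.\ $H|_O=S(O)+H^O$.
\end{lemma}

\begin{proof}
Let $n(t)$ be the expected number of loops surrounding $B(0,e^{-t})$ in $\D$. It is non-decreasing, and $n(t)=t/\E[T]+O(1)$ for $t\ge0$. By Koebe distortion, the corresponding number for $B(z,e^{-t})$ in $O$ lies between the values $n(t+\log\CR(z,O)\pm o(1))$, locally uniformly in $z$. The same holds in $D$.

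On a compact subset of $O$ and for $\eps=e^{-t}$ small, $h_\eps-h^O_\eps-S(O)$ equals $\E[\xi]$ times the difference of these two numbers. It converges as a distribution, and its Ces\`aro mean in $t$ converges to $m\log(\CR(\cdot,O)/\CR(\cdot,D))$. The two limits must agree.
\end{proof}

\section{Good scales and crossings by loops}\label{sec:scales}

We first explain how a \clek{} at an arbitrary good scale can be compared to a \clek{} at one of finitely many fixed scales. We then deduce a bound for annulus crossings, and use it to decouple two points.

\subsection{Setup}\label{subsec:setup}

Let $\Gamma$ be a \clek{} in $\h$. For $z\in\h$ and $j\ge2$ set
\[ U_j(z)=B(z,2^{-j}\im z),\qquad V_j(z)=B(z,\tfrac32 2^{-j}\im z). \]
Let $\CG_j(z)$ be generated by the $(U_j(z),V_j(z))$-exploration. Let $\Omega_j(z)$ be the unexplored domain and $L_j(z)$ its interior link pattern. Map $\Omega_j(z)$ to $\D$ so that $z$ goes to $0$ with positive derivative. We call the image $X_j(z)=(\ul x;\beta)$ of the boundary data the \emph{type} at scale $j$, and we write $\p_u$ for the multichordal \clek{} in $\D$ of type $u$. By invariance under dilations and real translations, the law of these objects does not depend on $z$, which we often omit.

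Fix $b\ge3$ and define good scales using the $\delta$ of (P3). At a good scale, each arc between consecutive marked points has harmonic measure from $z$ bounded below. Indeed, Brownian motion can follow the radius that bisects the two points until it leaves $V_j$. The points of the type are therefore $\delta'$-separated for some $\delta'>0$. By (P2) and compactness, all interior link patterns have conditional probability at least some $c_0>0$.

Split the set of $\delta'$-separated types into finitely many Borel sets, in each of which (P4) applies to any two types. Discard those that have probability zero for every $X_j$, and call the others \emph{cells}. Almost surely, the type at each good scale lies in a cell. For each cell $\CC$, fix $j(\CC)$ with $\p[X_{j(\CC)}\in\CC]>0$.

\begin{lemma}\label{lem:compare}
Let $u$ belong to a cell $\CC$, and let $E\in\CG_j$ be an event on which $X_j\in\CC$. One can continue the exploration so that, on an event of probability at least $\p[E]/2$, the conditional law of the unexplored part is the image of $\p_u$ under a conformal map $g$ satisfying $|g(v)-z|\le\frac32 2^{-j}|v|\im z$ for all $v\in\D$.
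\end{lemma}

\begin{proof}
Apply (P1) and (P4). The bound is the Schwarz lemma, since $g(0)=z$ and $g(\D)\subseteq V_j$.
\end{proof}

\subsection{Crossing an annulus}

\begin{proposition}\label{prop:twoarm}
Let $0<\gamma<1-\kappa/8$. For a \clek{} in $D$, $B(z,r)\subseteq D$, and $s\in(0,1)$, the probability that some loop meets $B(z,sr)$ and leaves $B(z,r)$ is at most $Cs^\gamma$, where $C$ depends only on $\kappa$ and $\gamma$.
\end{proposition}

\begin{proof}
We first show that, uniformly over types $u$ in the cells,
\begin{equation}\label{eq:chordhit}
\p_u[\text{some chord meets }B(0,s)]\lesssim s^\gamma .
\end{equation}

Suppose that $\kappa\le4$. Given the link pattern, each chord has a density with respect to \slek{} which is a ratio of pure partition functions \cite[Proposition~3.5]{PW19}. These functions are positive, continuous, and bounded by products of positive powers of Poisson kernels \cite[Theorem~1.1]{PW19}. The density is therefore bounded uniformly over separated types. Now \eqref{eq:chordhit} follows from the one-point estimate $O(s^{1-\kappa/8})$ for \slek{} \cite{Bef08}.

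Suppose that $\kappa>4$. Let $O_0=\h$. Let $O_{k+1}$ be the component containing $z$ after removing from $O_k$ the closure of the union of those loops of the \clek{} in $O_k$ that touch $\partial O_k$. The ratios $\CR(z,O_k)/\CR(z,O_{k+1})$ are i.i.d. They have a finite moment of order $\gamma$, by the explicit formulas in \cite[Section~1]{ASYZ24}. So for fixed $k$,
\begin{equation}\label{eq:layers}
\p[\dist(z,\partial O_k)\le s\im z]\lesssim s^\gamma .
\end{equation}
By induction on $k$, a loop joined to $\R$ by a chain of at most $k$ successively intersecting loops is disjoint from $O_k$.

Let $\CC$ be a cell and $j=j(\CC)$. By \cite[Lemma~2.1]{AMY25}, each loop that leaves $V_j$ is a.s.\ joined to $\R$ by a finite chain whose intersections take place outside $\ol{V_j}$. Such chains are determined by $\CG_j$ and $L_j$. Given $\CG_j$, there are finitely many values of $L_j$, each of positive probability. Hence there are $k$ and an event $E\in\CG_j$ of positive probability on which $X_j\in\CC$ and, whatever $L_j$ is, all chords avoid $O_k$. Lemma~\ref{lem:compare} and \eqref{eq:layers} now give \eqref{eq:chordhit} for $u\in\CC$.

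To finish, by Koebe distortion it suffices to work in $\h$ and to bound by $O(2^{-\gamma(n-j)})$ the probability that a loop meets $U_n$ and leaves $V_j$. Let $i$ be the first good scale after $j$. If $i<n$, then on this event a chord of $\Omega_i$ meets $U_n$. By the Schwarz lemma its image in $\D$ meets $B(0,2^{i-n})$. By (P3) and \eqref{eq:chordhit}, the probability is at most a constant times
\[ 2^{-b(n-j)}+\sum_{j<i<n}2^{-b(i-j)}2^{-\gamma(n-i)}\lesssim2^{-\gamma(n-j)} .\qedhere \]
\end{proof}

\subsection{Decoupling two points}\label{subsec:cut}

Consider a weighted \clek{} in $\D$ and distinct points $z,w\in\D$. Let $\CK=\CK_{z,w}$ be generated by the loops that meet the perpendicular bisector of $z$ and $w$, together with their weights. By Lemma~\ref{lem:markov}, the configurations on the two sides are independent given $\CK$. Let $O_z$ be the remaining component that contains $z$, and let $r_z=\CR(z,O_z)\le1$. Let $k_z$ be the number of revealed loops that surround $z$. These are the first $k_z$ loops around $z$. We use the same notation for $w$.

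\begin{lemma}\label{lem:cut}
Let $K\Subset\D$. For distinct $z,w\in K$ we have
\begin{equation}\label{eq:cut}
\E[r_z^{-2\lambda_0}]\lesssim|z-w|^{-2\lambda_0}.
\end{equation}
For smooth $f$ supported in $K$ we have
\begin{equation}\label{eq:variance}
\E[\langle h,f\rangle^2]\lesssim\iint|f(z)f(w)|\,|z-w|^{-2\lambda_0}\,dz\,dw .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gap} we may take $\gamma>2\lambda_0$ in Proposition~\ref{prop:twoarm}. Applying it with $r=\min(|z-w|/2,\dist(K,\partial\D))$ gives \eqref{eq:cut}.

Next, $h_\eps(z)$ and $h_\eps(w)$ are independent given $\CK$. By \eqref{eq:mean}, $|\E[h_\eps(z)\mid\CK]|$ is at most $C(1+|\log r_z|)$ plus the sum of the absolute values of $k_z$ weights. If $k_z\ge k$, then $r_z\le\CR(z,D_k(z))$. The Cauchy--Schwarz inequality therefore gives
\[ \p[k_z\ge k]\le\E\big[(\CR(z,D_k(z))/r_z)^{\lambda_0}\big]\lesssim\Lambda(-2\lambda_0)^{k/2}|z-w|^{-\lambda_0}. \]
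Since $\Lambda(-2\lambda_0)<1$, we obtain $|\E[h_\eps(z)h_\eps(w)]|\lesssim|z-w|^{-2\lambda_0}$ uniformly in $\eps$. Fatou's lemma yields \eqref{eq:variance}.
\end{proof}

\section{Recovering the loops from the field}\label{sec:recover}

This section contains the proof of Theorem~\ref{thm:positive}. We construct $M^\theta$ in Section~\ref{subsec:mart}, show in Section~\ref{subsec:imag} that the field determines it, and send $\theta\to\infty$ in Section~\ref{subsec:large}. Throughout, $D=\D$ and the weights are positive.

\subsection{A family of martingales}\label{subsec:mart}

Let $\psi(\theta)=\E[e^{-\theta\xi}]$ for $\re\theta\ge0$. The function $\Lambda$ maps $[0,\lambda_0)$ onto $[1,\infty)$ with positive derivative. Hence there are a relatively open neighborhood $\Theta$ of $[0,\infty)$ in $\{\re\theta\ge0\}$, with connected interior, and a function $\lambda=\lambda(\theta)$ on $\Theta$ such that
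\[ \psi(\theta)\Lambda(\lambda)=1,\qquad\re\lambda<\lambda_0 . \]
This function is continuous on $\Theta$, holomorphic in its interior, and satisfies $\lambda(0)=0$ and $\lambda(\theta)\in[0,\lambda_0)$ for $\theta\ge0$. For bounded measurable $f$ with compact support in $\D$, set
\[ W_n^\theta(z)=e^{-\theta S(D_n(z))}\CR(z,D_n(z))^{-\lambda},\qquad M_n^\theta(f)=\int f(z)W_n^\theta(z)\,dz . \]
These are martingales for $(\CF_n)$.

\begin{lemma}\label{lem:L2}
Let $K\Subset\D$. Uniformly in $n$, $\theta\in\Theta$, and distinct $z,w\in K$,
\[ \big|\E[W_n^\theta(z)\ol{W_n^\theta(w)}]\big|\lesssim|z-w|^{-2\lambda_0}. \]
Consequently $M_n^\theta(f)$ converges a.s.\ and in $L^2$ to a limit $M^\theta(f)$, and the $L^2$ norms of all these variables are bounded uniformly in $n$ and $\theta$.
\end{lemma}

\begin{proof}
On $\{n>k_z\}$, the martingale property for the \clek{} in $O_z$ gives
\begin{equation}\label{eq:condW}
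\E[W_n^\theta(z)\mid\CK]=e^{-\theta S(O_z)}r_z^{-\lambda}.
\end{equation}
On $\{n\le k_z\}$, the variable $W_n^\theta(z)$ is $\CK$-measurable and $O_z\subseteq D_n(z)$. In both cases the conditional expectation has modulus at most $r_z^{-\lambda_0}$, because $\re\theta\ge0$ and the weights are positive. The bound now follows from conditional independence, the Cauchy--Schwarz inequality, and \eqref{eq:cut}. The same computation for $|W_n^\theta|$ gives this bound with a constant depending on $n$ and $\theta$, which justifies the use of Fubini's theorem.
\end{proof}

\subsection{Imaginary exponentials of the field}\label{subsec:imag}

Fix a smooth radial probability density $\rho$ with compact support in $\D$, and let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. For purely imaginary $\theta$ and $B(z,\eps)\subseteq O$ define
\[ F_\eps^O(z)=\exp\big(-\theta[\langle H^O,\rho_\eps(\cdot-z)\rangle-m\log\eps]\big). \]
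This has modulus $1$. We write $F_\eps=F_\eps^\D$, which is a function of $h$.

\begin{lemma}\label{lem:onepoint}
There is $\sigma\in(0,\lambda_0/2)$ such that the following holds for all sufficiently small imaginary $\theta$. There is $c(\theta)\neq0$ such that, for every simply connected $O\ni z$ with $s:=\eps/\CR(z,O)\le e^{-3}$,
\[ \E[F_\eps^O(z)]=c(\theta)s^{\lambda}+O(s^\sigma). \]
The implicit constant does not depend on $O$, $z$, $\eps$, or $\theta$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to the disk.} Let $G(t)=\E[F_{e^{-t}}(0)]$ for $t\ge3$, and $G(t)=0$ for $t<3$. Let $g\colon\D\to O$ be conformal with $g(0)=z$ and $g'(0)>0$, and put $\wt\rho=\rho_\eps(g-z)|g'|^2$. By \eqref{eq:cov} and the mean value property,
\[ \langle H^O,\rho_\eps(\cdot-z)\rangle-m\log\eps=\langle H^\D,\wt\rho\rangle-m\log s . \]
By Koebe distortion, $\wt\rho-\rho_s$ is supported in $B(0,4s)$ and is bounded by $O(s^{-1})$. Then \eqref{eq:variance} and $\lambda_0<1/4$ give $\E|\langle H^\D,\wt\rho-\rho_s\rangle|\lesssim s^{1/2}$. Hence
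\begin{equation}\label{eq:distortion}
\E[F_\eps^O(z)]=G(\log(1/s))+O(s^{1/2}).
\end{equation}

\textbf{Step 2. A renewal equation.} By \eqref{eq:ssw}, $\Lambda$ decays faster than any power in vertical strips. In particular $T$ has a density $p$. We can therefore choose $\sigma<\lambda_0/2$ so that the only zero of $1-\Lambda$ in $\{|\re\zeta|\le\sigma\}$ is the simple zero at $0$. For small $\theta$, Rouch\'e's theorem shows that the only zero of $1-\psi(\theta)\Lambda$ in this strip is the simple zero $\lambda$. We may assume $|\lambda|\le\sigma/2$.

Condition on the first loop around $0$ and its weight. Lemma~\ref{lem:restrict} and \eqref{eq:distortion} give
\[ G=\psi(\theta)\,p*G+R,\qquad|R(t)|\lesssim\E[\min(1,e^{-(t-T)/2})]\lesssim e^{-2\sigma t}, \]
with $R(t)=0$ for $t<3$. Thus $G=R+q*R$, where $q=\sum_{k\ge1}\psi(\theta)^kp^{*k}$. On the line $\re\zeta=-\sigma$ we have
\[ \int_0^\infty e^{\zeta t}q(t)\,dt=\frac{\psi(\theta)\Lambda(\zeta)}{1-\psi(\theta)\Lambda(\zeta)} . \]
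Invert this transform and move the contour to $\re\zeta=\sigma$. This gives
\[ q(t)=\frac{e^{-\lambda t}}{\psi(\theta)\Lambda'(\lambda)}+O(e^{-\sigma t}),\qquad t\ge0. \]
Convolving with $R$, we find that $G(t)=c(\theta)e^{-\lambda t}+O(e^{-\sigma t})$ for some $c(\theta)$, uniformly in small $\theta$.

Finally, $|c(\theta)-e^{\lambda t}G(t)|\le1/4$ for a large fixed $t$. For this $t$ we have $e^{\lambda t}G(t)\to1$ as $\theta\to0$. So $c(\theta)\ne0$ for small $\theta$.
\end{proof}

\begin{lemma}\label{lem:imag}
For sufficiently small imaginary $\theta$,
\[ \eps^{-\lambda}\int f(z)F_\eps(z)\,dz\to c(\theta)M^\theta(f)\quad\text{in $L^2$ as }\eps\to0 . \]
\end{lemma}

\begin{proof}
Let $Y(z)=\eps^{-\lambda}F_\eps(z)-c(\theta)W_n^\theta(z)$. We must show that
\begin{equation}\label{eq:double}
\iint f(z)\ol{f(w)}\,\E[Y(z)\ol{Y(w)}]\,dz\,dw
\end{equation}
tends to $0$ when first $n\to\infty$ and then $\eps\to0$.

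Suppose that $|z-w|>2\eps$. The balls $B(z,\eps)$ and $B(w,\eps)$ lie on opposite sides of the bisector, so $Y(z)$ and $Y(w)$ are independent given $\CK$. We claim that
\[ \big|\E[F_\eps(z)\mid\CK]-c(\theta)e^{-\theta S(O_z)}(\eps/r_z)^\lambda\big|\lesssim(\eps/r_z)^\sigma . \]
If $\eps/r_z\le e^{-3}$, this follows from Lemmas~\ref{lem:restrict} and~\ref{lem:onepoint}. Otherwise it holds because $|F_\eps|=1$ and $|\lambda|\le\sigma/2$. Together with \eqref{eq:condW}, it gives $|\E[Y(z)\mid\CK]|\lesssim\eps^{\sigma/2}r_z^{-\lambda_0}$ on $\{n>k_z\}$. For all $n$ we have $|\E[Y(z)\mid\CK]|\lesssim\eps^{-\sigma/2}r_z^{-\lambda_0}$. By \eqref{eq:cut} and dominated convergence, these pairs contribute $O(\eps^\sigma)$ to \eqref{eq:double} in the limit $n\to\infty$.

For the remaining pairs, Lemma~\ref{lem:L2} shows that $M_n^\theta(f\one_{B(z,2\eps)})$ has $L^2$ norm $O(\eps^{2-\lambda_0})$. Expanding $Y(z)\ol{Y(w)}$, we see that they contribute
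\[ O\big(\eps^{2-\sigma}+\eps^{2-\lambda_0-\sigma/2}+\eps^{2-2\lambda_0}\big) \]
uniformly in $n$.
\end{proof}

\begin{proposition}\label{prop:analytic}
For every $\theta>0$ and every $f$, the field determines $M^\theta(f)$.
\end{proposition}

\begin{proof}
Let $\Gamma,\wt\Gamma$ be weighted \clek{}'s with the same field, and let $Z$ be a bounded random variable on their probability space. Put
\[ \Phi_n(\theta)=\E[Z(M_n^\theta(f)-\wt M_n^\theta(f))]. \]
These functions are continuous on $\Theta$ and holomorphic in its interior. By Lemma~\ref{lem:L2} they are uniformly bounded and converge pointwise, so their limit $\Phi$ is holomorphic in the interior.

By Lemma~\ref{lem:imag}, $\Phi_n\to0$ on the diameter of a small half-disk in $\Theta$ centered at $0$. Inside the half-disk, $\log|\Phi_n|$ is at most the integral of its boundary values against harmonic measure. This integral tends to $-\infty$ by Fatou's lemma. So $\Phi$ vanishes in the half-disk, and hence on $(0,\infty)$. As $Z$ was arbitrary, $M^\theta(f)=\wt M^\theta(f)$ a.s.
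\end{proof}

\subsection{Large values of the parameter}\label{subsec:large}

We write $M^\theta(B)$ for $M^\theta(\one_B)$.

\begin{lemma}\label{lem:tight}
Let $B'\Subset B\Subset\D$ be balls. Then the families
\[ \big(e^{\theta S(B)}M^\theta(B')\big)_{\theta>0}\qquad\text{and}\qquad\big(e^{-\theta S(B)}/M^\theta(B)\big)_{\theta>0} \]
are tight.
\end{lemma}

\begin{proof}
Fix $k\ge0$. On the event that $B$ lies in a domain $O$ of generation $k$,
\[ \E[e^{\theta S(O)}M^\theta(B')\mid\CF_k]=\int_{B'}\CR(z,O)^{-\lambda}\,dz\lesssim1 . \]
There is a.s.\ a largest such $k$, and for it $S(O)=S(B)$. This proves that the first family is tight.

For the second, note that $\E[M^\theta(B(0,1/2))]\ge\pi/4$. By Lemma~\ref{lem:L2} and the Paley--Zygmund inequality, there is $p_1>0$ such that
\begin{equation}\label{eq:pz}
\p[M^\theta(B(0,1/2))\ge1/2]\ge p_1\quad\text{for all }\theta>0 .
\end{equation}
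Let $O$ be the last domain that contains $B$. Then $B$ meets the gasket of $O$, so it contains an outermost loop of $O$. Consider the open squares of a fine grid whose closures lie in $B$. As the mesh tends to $0$, the number of squares that meet this loop tends to $\infty$. Each of them contains an outermost loop of $O$.

Apply Lemma~\ref{lem:markov} to the complement of the union of all the squares. Given $l$, we can choose the mesh so that, with probability as close to $1$ as we wish, there are $l$ remaining components $O_1,\dots,O_l\subseteq B$ with $S(O_i)=S(B)$. Choose conformal maps $g_i\colon\D\to O_i$ as functions of the revealed loops, and let $c_i$ be the minimum of $\min(1,|g_i'|^2)$ on $\ol{B(0,1/2)}$. Changing variables in $\int_{O_i}W_n^\theta$ produces the factor $|g_i'|^{2-\lambda}$, which is at least $c_i$ on $B(0,1/2)$. Therefore
\[ e^{\theta S(B)}M^\theta(B)\ge\max_{i\le l}c_iM_i^\theta , \]
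where the $M_i^\theta$ are conditionally independent copies of $M^\theta(B(0,1/2))$. The $c_i$ are positive and do not depend on $\theta$. By \eqref{eq:pz}, the right side is at least $\min_ic_i/2$ except with conditional probability $(1-p_1)^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By conformal invariance it suffices to recover the domains of each generation and their weights when $D=\D$, since these give $S(A)$ for every connected open $A$. Let $\Gamma,\wt\Gamma$ have the same field, and let $B'\Subset B\Subset\D$ be balls with rational centers and radii. By Proposition~\ref{prop:analytic}, for each $\theta>0$ we a.s.\ have
\[ e^{\theta(\wt S(B)-S(B'))}=e^{\theta\wt S(B)}\wt M^\theta(B')\cdot\frac{e^{-\theta S(B')}}{M^\theta(B')} . \]
The right side is tight by Lemma~\ref{lem:tight}, so $\wt S(B)\le S(B')$ a.s. Letting $B'\uparrow B$ and using symmetry gives $\wt S(B)=S(B)$. Approximation from inside extends this to all balls.

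Since the weights are positive, the gasket is the set of $z$ such that $S(B)=0$ for all balls $B\ni z$. The components of its complement are the domains of generation $1$. The weight of the loop around such a domain $O$ is $\min_{B\Subset O}S(B)$. Subtracting it and repeating the argument inside $O$, we recover all generations and their weights. This proves the first assertion and (i).

For $\kappa\le4$ the loops are the boundaries of the domains, which gives (ii). If $\mu$ has no atom, then distinct loops a.s.\ have distinct weights. The set surrounded by a loop is then the union of the domains carrying its weight. Its boundary is the trace of the loop, which gives (iii).
\end{proof}

\section{Switching a pivotal point}\label{sec:switch}

From now on $\kappa\in(4,8)$. We prove Proposition~\ref{prop:switch} by resampling the \clek{} in a small ball with a uniformly chosen center, conditioned on a change in the macroscopic connections. The main task is to show that this conditioning does not become singular as the ball shrinks. We use the notation of Section~\ref{subsec:setup}.

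\subsection{The influence of a small ball}

For $j<n$, call an end of a segment revealed at scale $n$ \emph{long} if that segment leaves $V_j(z)$. Let $A_{j,n}(z)$ be the event that there are at least four long ends. Define
\[ \pi(k)=\sup_{j\ge2}\p[A_{j,j+k}],\qquad\alpha=\liminf_{k\to\infty}\frac{-\log_2\pi(k)}{k} . \]
Then $\alpha<2$. Indeed, for each double point there is $j$ such that, for large $n$, $A_{j,n}(z)$ occurs whenever $U_n(z)$ contains that point. If $\alpha\ge2$, a first moment bound would show that the double points have Hausdorff dimension $0$.

Fix $\eps>0$ with $\alpha+5\eps<2$, and set $\alpha'=\alpha+\eps$. We use the good scales and cells that correspond to $b=24/\eps$.

To \emph{resample at scale $n$} means to draw $\Gamma'$ from the conditional law of $\Gamma$ given $\CG_n(z)$, conditionally independently of $\Gamma$. For $j<n$, let $\Delta_{j,n}(z)$ be the conditional probability given $\Gamma$ that this changes $L_j(z)$. For $j\ge n$ put $\Delta_{j,n}=1$.

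\begin{lemma}\label{lem:pivotal}
For $j<n$ and $i\ge j$ we have $\Delta_{j,n}\le\one_{A_{j,n}}\Delta_{i,n}$. If $A_{j,n}$ occurs and $n$ is good, then $\Delta_{j,n}\ge c_0$.
\end{lemma}

\begin{proof}
Follow a loop from a long end into $\Omega_n$ until it arrives at another long end. This defines a planar pairing of the long ends. The chords of $\Omega_j$ that avoid $U_n$ are unaffected by the resampling, and the ends of the other chords correspond to the long ends. So $L_j$ changes exactly when this pairing changes, which requires $A_{j,n}$. Moreover, $L_j$ is a function of $\CG_i$ and $L_i$, and for $i<n$ the resampling preserves the exploration at scale $i$. This proves the first claim.

Revealed segments do not cross. So the marked points between two cyclically consecutive long ends are joined among themselves by revealed segments, and their number is even. Linking them consecutively extends any planar pairing of the long ends to an interior link pattern of $\Omega_n$. On $A_{j,n}$ there are at least two such pairings. At a good scale each link pattern has probability at least $c_0$.
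\end{proof}

For a type $u$ and $s\le1/2$, take two samples of $\p_u$ which have the same $(B(0,s),B(0,3s/2))$-exploration and are independent given it. Let $I_u(s)$ be the probability that their interior link patterns differ. Put
\[ J(k)=\sup_uI_u(2^{-k})\quad\text{for }k\ge1,\qquad J(k)=1\quad\text{for }k\le0, \]
where the supremum is over all types in the cells.

\begin{lemma}\label{lem:influence}
The following hold.
\begin{enumerate}[(i)]
\item If $i$ is good, then $\E[\Delta_{i,n}\mid\CG_i]\le J(n-i-1)$.
\item If $u\in\CC$ and $n>j=j(\CC)$, then $\E[\Delta_{j,n}]\gtrsim I_u(2^{-(n-j+2)})$, uniformly in $u$ and $n$.
\item There are infinitely many $k\ge1$ such that
\begin{equation}\label{eq:record}
J(k-l)\le2^{\alpha'l}J(k)\quad\text{for all }l\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Two copies of a discrete variable $L$ that are independent given $\CG$ differ with probability $1-\sum_\ell\E[\p[L=\ell\mid\CG]^2]$. By Jensen's inequality, this decreases when $\CG$ grows.

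For (i), we may assume $n\ge i+2$. The map from $\Omega_i$ to $\D$ takes $V_n$ into $B(0,2^{-(n-i-1)})$. So $\CG_n$ reveals more than the exploration in the definition of $J(n-i-1)$.

For (ii), apply Lemma~\ref{lem:compare} with $E=\{X_j\in\CC\}$, and let $s=2^{-(n-j+2)}$. On the event given by that lemma, $g(B(0,3s/2))\subseteq U_n$. On this event reveal everything outside $g(\D)$, together with the image under $g$ of the exploration that defines $I_u(s)$. Off this event reveal all of $\Gamma$. The resulting $\sigma$-algebra contains $\CG_n$, so $\E[\Delta_{j,n}]\ge\p[E]I_u(s)/2$.

For (iii), it suffices to show that $2^{\alpha'k}J(k)$ is unbounded, as \eqref{eq:record} holds at its record times. Suppose that it is bounded. By (P3), outside an event of probability $O(2^{-3k})$ there are good scales
\[ i\in(j,\,j+\eps k/8]\qquad\text{and}\qquad n\in(j+k-\eps k/8,\,j+k]. \]
On $A_{j,j+k}$, Lemma~\ref{lem:pivotal} then gives $\Delta_{i,n}\ge c_0$. Summing (i) over $i$ and $n$, we obtain
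\[ \pi(k)\lesssim2^{-3k}+k^22^{-\alpha'(1-\eps/4)k}. \]
Since $\alpha'(1-\eps/4)\ge\alpha+\eps/2$, this contradicts the definition of $\alpha$.
\end{proof}

\subsection{The second moment}

Let $Q=[0,1]\times[1,2]\subseteq\h$.

\begin{lemma}\label{lem:second}
There are $j\ge2$, $C<\infty$, and infinitely many $n$ for which $N_n:=\int_Q\Delta_{j,n}(z)\,dz$ satisfies $0<\E[N_n^2]\le C\,\E[N_n]^2$.
\end{lemma}

\begin{proof}
For each $k$ satisfying \eqref{eq:record}, choose a type $u$ with $I_u(2^{-k})\ge J(k)/2$. Along a subsequence these types lie in one cell $\CC$. Let $j=j(\CC)$, $n=k+j-2$, and $J=J(k)$. By Lemma~\ref{lem:influence}(ii), $\E[N_n]\gtrsim J$. By \eqref{eq:record},
\begin{equation}\label{eq:Jbound}
J(n-i-1)\lesssim2^{\alpha'i}J\quad\text{for all }i\ge j .
\end{equation}
In particular $1\lesssim2^{\alpha'n}J$. It remains to prove that $\E[N_n^2]\lesssim J^2$.

\textbf{Step 1. A local version of the influence.} By (P1), $\Delta_{i,n}(z)$ is a function of the marked domain $\Omega_i(z)$, the configuration in it, and its exterior link pattern. Let $\Delta^*_{i,n}(z)$ be the maximum of this function over the exterior link patterns. It depends only on the arcs of loops in $\ol{V_i(z)}$.

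If $i$ is good, then by (P2) the laws for two exterior link patterns have relative density in $[c_0,1/c_0]$. Their conditional laws given the exploration at scale $n$ therefore have relative density at most $c_0^{-2}$. So $\Delta_{i,n}\le\Delta^*_{i,n}\le c_0^{-2}\Delta_{i,n}$. By Lemma~\ref{lem:influence}(i) and \eqref{eq:Jbound}, for good $i\ge j$,
\begin{equation}\label{eq:star}
\E[\Delta^*_{i,n}(z)\mid\CG_i(z)]\lesssim2^{\alpha'i}J .
\end{equation}

\textbf{Step 2. Two points.} Let $z,w\in Q$ satisfy $2^{3-l}\le|z-w|<2^{4-l}$, where $l\le n$. The balls $V_l(z)$ and $V_l(w)$ have disjoint closures. If $l-5>j$, both lie in $U_{l-5}(z)$, and we put $A=A_{j,l-5}(z)$. Otherwise we let $A$ be the whole probability space. In both cases $\p[A]\lesssim2^{-(\alpha-\eps)l}$.

Let $l'=\max(l,j)$. Let $\tau$ and $\tau'$ be the first good scales from $l'$ on, for $z$ and for $w$ respectively. By Lemma~\ref{lem:pivotal},
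\[ \Delta_{j,n}(z)\Delta_{j,n}(w)\le\one_A\,\Delta^*_{\tau,n}(z)\,\Delta^*_{\tau',n}(w). \]
For $i,i'\ge l'$, the event $E_{i,i'}=A\cap\{\tau=i,\tau'=i'\}$ belongs to both $\CG_i(z)$ and $\CG_{i'}(w)$. Also, $\Delta^*_{i',n}(w)$ is $\CG_i(z)$-measurable. Conditioning first on $\CG_i(z)$ and then on $\CG_{i'}(w)$, we get from \eqref{eq:star} that
\[ \E[\Delta_{j,n}(z)\Delta_{j,n}(w)]\lesssim J^2\sum_{i,i'\ge l'}2^{\alpha'(i+i')}\p[E_{i,i'}] . \]
By (P3), $\p[E_{i,i'}]\lesssim2^{-b(i+i'-2l')/2}$. Interpolating with the bound $\p[E_{i,i'}]\le\p[A]$ gives
\[ \p[E_{i,i'}]\lesssim\p[A]^{1-\eps}2^{-12(i+i'-2l')} . \]
Since $2\alpha'-(1-\eps)(\alpha-\eps)\le\alpha+5\eps$, it follows that
\[ \E[\Delta_{j,n}(z)\Delta_{j,n}(w)]\lesssim2^{(\alpha+5\eps)l}J^2 . \]

\textbf{Step 3. Summation.} The pairs with a given $l$ have measure $O(4^{-l})$. As $\alpha+5\eps<2$, those with $l\le n$ contribute $O(J^2)$ to $\E[N_n^2]$. The remaining pairs contribute at most a constant times
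\[ 4^{-n}\p[A_{j,n}]\lesssim4^{-n}2^{-(\alpha-\eps)n}2^{2\alpha'n}J^2\lesssim J^2 .\qedhere \]
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
\textbf{Step 1. Merging two loops.} Take $j$ and $n$ as in Lemma~\ref{lem:second}. Choose $z$ uniformly in $Q$, and let $\Gamma'$ be $\Gamma$ resampled at scale $n$ around $z$. Let $\nu_n$ be the law of $(\Gamma,\Gamma',z)$ conditioned on a change of $L_j(z)$. It is symmetric in $\Gamma$ and $\Gamma'$. Both of these marginals have density $N_n/\E[N_n]$ with respect to \clek{}, and this density is bounded in $L^2$. Hence $\nu_n$ converges along a subsequence to a law $\nu$ whose first two marginals are absolutely continuous with respect to \clek{}.

Realize this as an almost sure convergence $(\Gamma_n,\Gamma'_n,z_n)\to(\Gamma,\Gamma',z)$. By Lemma~\ref{lem:pivotal}, $\Gamma_n$ and $\Gamma_n'$ share at least two excursions from $U_n(z_n)$ that leave $V_j(z_n)$. The largest diameter of any further excursion, in either configuration, tends to $0$. Otherwise the loops of $\Gamma$ or of $\Gamma'$ would visit $z$ three times.

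For large $n$ there are thus exactly four long ends, and $\Gamma_n,\Gamma_n'$ realize their two planar pairings. One pairing puts the two excursions in different loops, and the other puts them in the same loop. All other loops are either common to $\Gamma_n$ and $\Gamma'_n$ or have diameter tending to $0$. In the limit, one configuration contains two loops $\CL_1,\CL_2$ through $z$, and the other is obtained by concatenating them at $z$. By symmetry we may condition on $\Gamma$ being the one that contains $\CL_1$ and $\CL_2$.

\textbf{Step 2. Reduction to one chord.} The set $\CL_1\cap\CL_2$ is totally disconnected. So some point of $\h$ on the outer boundary of $\CL_1\cup\CL_2$, as seen from $\infty$ in $\h$, lies on only one of the loops, say $\CL_1$. A small neighborhood of this point can be joined to $\R$ by a polygonal tube that avoids $\CL_2$. Hence there are simply connected domains $U\Subset V\subseteq\h$, from a fixed countable family, such that $z\in U$, $\CL_2\cap\h\subseteq V$, and $\CL_1$ meets $\h\setminus V$.

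The configurations $\Gamma$ and $\Gamma'$ then have the same $(U,V)$-exploration. They have the same chords, except that $\CL_2$ is inserted into the chord $\eta$ through $z$. In other words, they differ only in the piece of $\eta$. Since $z$ is not visited a third time, it lies in $\Omega_\eta$, and $\CL_2$ is an outermost loop of the piece.

Restrict $\nu$ to an event of positive probability on which $(U,V)$, the index of an endpoint of $\eta$, and the side of $\eta$ on which $\CL_2$ lies are fixed. Disintegrate it over the common configuration outside the piece. For almost every such configuration, the two conditional marginals are absolutely continuous with respect to the conditional law of the piece under \clek{}, which is monochordal \clek{}. Fix one such configuration. A conformal map to $(\D;-i,i)$, followed if necessary by a reflection, gives the required measure.
\end{proof}

\section{The union of the loops}\label{sec:union}

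We now prove Theorem~\ref{thm:negative}. We first turn Proposition~\ref{prop:switch} into an operation that preserves both the law of the weighted \clek{} and its field, and we then apply this operation at a sparse sequence of scales. We take $D=\D$ and fix $v$ with $\mu(\{v\})>0$.

\subsection{A resampling that preserves the field}

Let $P$ be the law of a monochordal \clek{} in $(\D;-i,i)$ whose loops have i.i.d.\ weights of law $\mu$.

\begin{lemma}\label{lem:kernel}
There is a Markov kernel preserving $P$ which a.s.\ does one of three things: it changes nothing, it inserts into the chord an outermost loop of weight $v$ on its right side, or it undoes such an insertion. Under $P$, an insertion has probability $p_0>0$.
\end{lemma}

\begin{proof}
Restrict the measure of Proposition~\ref{prop:switch} to the event that both marginal densities are at most a large constant $C$, and divide it by $2C$. Give the inserted loop the weight $v$, give the other loops i.i.d.\ weights that are the same in both configurations, and multiply the measure by $\mu(\{v\})$.

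The result is a non-zero measure $\nu$ on pairs, with marginals $\nu^1,\nu^2\le P/2$. Add to $\nu$ its transpose, and place $P-\nu^1-\nu^2$ on the diagonal. This is a coupling of $P$ with itself, and we take the conditional law of the second coordinate given the first.
\end{proof}

Let $\CL(\Gamma)$ be the outermost loop of weight $v$ that surrounds $0$; it exists a.s. For $r,r'\in(0,1)$, let $V_1,\dots,V_l$ be the open squares of the grid $r\mathbf Z^2$ whose closures lie in $\D\setminus\{0\}$. Let $U_i$ be the square concentric with $V_i$ and of side $(1-r')r$.

We define the \emph{$(r,r')$-resampling} of $\Gamma$ as follows. For each $i$ such that $\CL(\Gamma)$ meets $U_i$, consider the $(U_i,V_i)$-exploration. Select the first of its chords that belongs to $\CL(\Gamma)$, where endpoints are ordered counterclockwise from a fixed corner of $U_i$. Map the piece of this chord to $(\D;-i,i)$, conformally or anticonformally, so that the side not surrounded by $\CL(\Gamma)$ becomes the right side. Apply the kernel of Lemma~\ref{lem:kernel}, independently for different $i$, and map back.

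\begin{lemma}\label{lem:step}
The $(r,r')$-resampling preserves the law of the weighted \clek{}, leaves its field unchanged, and moves it by at most $2r$. Given the configuration outside the selected pieces, insertions occur in these pieces independently with probability $p_0$.
\end{lemma}

\begin{proof}
A piece in $V_i$ does not affect any winding number about $0$. So changing it does not affect which chords are selected, in $V_i$ or in another square, nor the domains and sides of these chords. Given everything else, each selected piece has law $P$ after mapping to $\D$. The selected pieces are therefore conditionally i.i.d.\ with law $P$. This gives the invariance of the law and the last assertion. The distance bound holds because each change takes place in a single square.

An inserted loop has the same weight as $\CL(\Gamma)$, and the sets surrounded by the two loops are disjoint. Winding numbers add under concatenation. So a ball is surrounded by the new loop exactly when it was surrounded by one of the two old ones. Thus $S(B)$ is unchanged for every ball $B$, and so is $h$. The same is true of the reverse move.
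\end{proof}

\subsection{Resampling at infinitely many scales}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\Gamma^1=\Gamma$. Enumerate the loops of $\Gamma$ by decreasing diameter, and let $K_k$ be the union of the first $k$. We will define $\Gamma^{k+1}$ as an $(r_k,r_k')$-resampling of $\Gamma^k$, for deterministic parameters with $r_k\le2^{-k}$. We will also define random balls $B_k\Subset\D\setminus\{0\}$, of radius at most $2^{-k}$, such that $B_k$ meets $\CL(\Gamma^k)$. Choose $B_1$ by any measurable rule.

Suppose that $\Gamma^k$ and $B_k$ have been defined. Only finitely many insertions and removals have been made, so $K_k$ is covered by finitely many loops of $\Gamma^k$. Let $d_k>0$ be the smallest of their diameters. Let $E_k$ be the event that $2r_k<d_k$ and that the next resampling inserts a loop in a square contained in $B_k$.

We can choose the parameters so that $\p[E_k]\ge1-2^{-k}$. Indeed, $\CL(\Gamma^k)$ follows no line segment, so the number of open squares in $B_k$ that it meets tends to $\infty$ a.s.\ as $r_k\to0$. For fixed $r_k$, it meets the corresponding squares $U_i$ once $r_k'$ is small. By Lemma~\ref{lem:step}, for a fixed ball that meets $\CL(\Gamma^k)$, an insertion then occurs in it with probability tending to $1$. The random ball $B_k$ contains a rational ball that meets $\CL(\Gamma^k)$, and with high probability this ball comes from a fixed finite list. A union bound over the list proves the claim.

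On $E_k$, the inserted loop is a loop of $\Gamma^k$ of diameter less than $d_k$. It meets each of the loops covering $K_k$ in a compact totally disconnected set. A finite union of such sets is totally disconnected, so the inserted loop has a point outside $K_k$. This point lies on $\CL(\Gamma^{k+1})$. Let $B_{k+1}$ be a small ball around it with
\[ \ol{B_{k+1}}\subseteq B_k\setminus K_k . \]
Off $E_k$, let $B_{k+1}$ be any admissible ball.

By Lemma~\ref{lem:step}, the sequence $(\Gamma^k)$ is a.s.\ Cauchy and all its terms have the same law. Its limit $\Gamma'$ is therefore a $\mu$-weighted \clek{}. The loops $\CL(\Gamma^k)$ converge to a loop $\CL'$ of $\Gamma'$, which is non-trivial because they all surround a common ball about $0$.

By Lusin's theorem, if identically distributed random variables converge in probability, then so does any Borel function of them. We apply this to $\langle h,f\rangle$ for a countable dense family of test functions $f$. Since all the $\Gamma^k$ have the same field as $\Gamma$, so does $\Gamma'$.

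Finally, by the Borel--Cantelli lemma, $E_k$ a.s.\ occurs for all large $k$. The balls $B_k$ are then eventually nested and shrink to a point $y$. Each $B_k$ meets $\CL(\Gamma^k)$, so $y\in\CL'$. On the other hand, $y\notin K_k$ for all large $k$, so $y$ lies on no loop of $\Gamma$.
\end{proof}

\begin{thebibliography}{MWW16}

\bibitem[AMY25]{AMY25}
V.~Ambrosio, J.~Miller, and Y.~Yuan.
\newblock Multiple SLE$_\kappa$ from CLE$_\kappa$.
\newblock arXiv:2503.08958, 2025.

\bibitem[ASW19]{ASW19}
J.~Aru, A.~Sep\'ulveda, and W.~Werner.
\newblock On bounded-type thin local sets of the two-dimensional Gaussian free field.
\newblock {\em J. Inst. Math. Jussieu}, 18(3):591--618, 2019.

\bibitem[ASYZ24]{ASYZ24}
M.~Ang, X.~Sun, P.~Yu, and Z.~Zhuang.
\newblock Boundary touching probability and nested-path exponent for non-simple CLE.
\newblock arXiv:2401.15904, 2024.

\bibitem[Bef08]{Bef08}
V.~Beffara.
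\newblock The dimension of the SLE curves.
\newblock {\em Ann. Probab.}, 36(4):1421--1452, 2008.

\bibitem[Big92]{Big92}
J.~D. Biggins.
\newblock Uniform convergence of martingales in the branching random walk.
\newblock {\em Ann. Probab.}, 20(1):137--151, 1992.

\bibitem[GMQ21]{GMQ21}
E.~Gwynne, J.~Miller, and W.~Qian.
\newblock Conformal invariance of CLE$_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$.
\newblock {\em Int. Math. Res. Not. IMRN}, (23):17971--18036, 2021.

\bibitem[MS17]{MS17}
J.~Miller and S.~Sheffield.
\newblock Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees.
\newblock {\em Probab. Theory Related Fields}, 169(3-4):729--869, 2017.

\bibitem[MSc22]{MSc22}
J.~Miller and L.~Schoug.
\newblock Existence and uniqueness of the conformally covariant volume measure on conformal loop ensembles.
\newblock arXiv:2201.01748, 2022.

\bibitem[MSW20]{MSW20}
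J.~Miller, S.~Sheffield, and W.~Werner.
\newblock Non-simple SLE curves are not determined by their range.
\newblock {\em J. Eur. Math. Soc.}, 22(3):669--716, 2020.

\bibitem[MW17]{MW17}
J.~Miller and H.~Wu.
\newblock Intersections of SLE paths: the double and cut point dimension of SLE.
\newblock {\em Probab. Theory Related Fields}, 167(1-2):45--105, 2017.

\bibitem[MWW15]{MWW15}
J.~Miller, S.~S. Watson, and D.~B. Wilson.
\newblock The conformal loop ensemble nesting field.
\newblock {\em Probab. Theory Related Fields}, 163(3-4):769--801, 2015.

\bibitem[MWW16]{MWW16}
J.~Miller, S.~S. Watson, and D.~B. Wilson.
\newblock Extreme nesting in the conformal loop ensemble.
\newblock {\em Ann. Probab.}, 44(2):1013--1052, 2016.

\bibitem[MY26]{MY26}
J.~Miller and Y.~Yuan.
\newblock Minkowski content construction of the CLE gasket measure.
\newblock arXiv:2604.13845, 2026.

\bibitem[PW19]{PW19}
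E.~Peltola and H.~Wu.
\newblock Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF.
\newblock {\em Comm. Math. Phys.}, 366(2):469--536, 2019.

\bibitem[She09]{She09}
S.~Sheffield.
\newblock Exploration trees and conformal loop ensembles.
\newblock {\em Duke Math. J.}, 147(1):79--129, 2009.

\bibitem[SS13]{SS13}
O.~Schramm and S.~Sheffield.
\newblock A contour line of the continuum Gaussian free field.
\newblock {\em Probab. Theory Related Fields}, 157(1-2):47--80, 2013.

\bibitem[SSV22]{SSV22}
L.~Schoug, A.~Sep\'ulveda, and F.~Viklund.
\newblock Dimensions of two-valued sets via imaginary chaos.
\newblock {\em Int. Math. Res. Not. IMRN}, 2022.

\bibitem[SSW09]{SSW09}
O.~Schramm, S.~Sheffield, and D.~B. Wilson.
\newblock Conformal radii for conformal loop ensembles.
\newblock {\em Comm. Math. Phys.}, 288(1):43--53, 2009.

\bibitem[SW12]{SW12}
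S.~Sheffield and W.~Werner.
\newblock Conformal loop ensembles: the Markovian characterization and the loop-soup construction.
\newblock {\em Ann. of Math. (2)}, 176(3):1827--1917, 2012.

\end{thebibliography}

\end{document}
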